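\documentclass[journal,comsoc]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}

\renewcommand{\IEEEQED}{\IEEEQEDopen}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}

\begin{document}

\title{Multiplexing Gain of Cell-Free Massive MIMO without Phase Synchronization: A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the downlink (DL) of a cell-free massive multiple-input-multiple-output (MIMO) network with $M$ single-antenna access points (APs) and $K$ single-antenna users, when the network knows the channel amplitudes but not the phases. This happens when the APs are not phase-synchronized, or when line-of-sight paths have unknown phase shifts. Let $n=\min(M,K)$. With known phases the multiplexing gain is $n$, whereas the non-coherent transmission that is normally used without them has multiplexing gain one.

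We show that the multiplexing gain without phase knowledge is unbounded. An explicit space-time code cancels all inter-user interference for every value of the phases and achieves at least $(\sqrt n+1)/2$ in sufficiently long coherence blocks. A block length that is polynomial in $n$ suffices for $n^{1/2-\epsilon}$. Conversely, no scheme with Gaussian signaling exceeds $2\sqrt n$, for any block length, space-time precoding, power control, rate splitting, or joint decoding. The optimal multiplexing gain of Gaussian signaling is thereby determined within a factor of four for all $M$ and $K$. Whether non-Gaussian codes obey the same upper bound is left open.
\end{abstract}

\section{Introduction}

In cell-free massive MIMO, distributed APs act as one antenna array and serve many user equipments (UEs) on the same time-frequency resource \cite{Ngo2017}. DL precoding across the array relies on knowing the phase of each link, which is hard for two reasons. Every AP has its own drifting oscillator, and the line-of-sight (LoS) paths rotate when a UE moves a fraction of a wavelength. \"Ozdogan, Bj\"ornson, and Zhang \cite{Ozdogan2019} modeled such shifts as uniformly distributed phases that change in every coherence block. They compared coherent transmission with a non-coherent mode that needs no synchronization, where the APs send independent data. The latter had much lower spectral efficiency (SE).

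Other work on unsynchronized APs has considered two-cell cooperation \cite{Xu2012}, asynchronous reception \cite{Zheng2022}, synchronization within clusters \cite{Ganesan2024}, and differential space-time coding \cite{Freitas2025}. Recent papers treat residual calibration errors \cite{Sun2026} and imperfect LoS phase tracking \cite{Ain2026}. Each of them starts from a particular transmission format. They do not reveal whether the loss comes from the format or from the missing phases. The underlying question is how many UEs can be spatially multiplexed by APs that have no common phase reference.

Information theory suggests that the answer might be one. The multiplexing gain of a broadcast channel collapses to one under isotropic fading \cite{JafarGoldsmith2005}. Davoodi and Jafar \cite{Davoodi2016} proved the conjecture of \cite{LSW2005} that it also collapses when the channel has a bounded density given the transmitter's knowledge. The known ways to avoid the collapse need structure that is absent here. They use finitely many possible channels \cite{Gou2011,MaddahAli2009} or staggered coherence patterns \cite{Jafar2012}. Alignment for X networks \cite{Cadambe2009} would require the unknown phases to stay fixed over many different channel realizations. On the other hand, a channel with known amplitudes is confined to a torus and has no density, so the collapse results do not apply either. To our knowledge, no scheme with an unbounded multiplexing gain was known for this setting.

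We show that, for Gaussian signaling and long coherence blocks, the multiplexing gain without phase knowledge lies between $(\sqrt n+1)/2$ and $2\sqrt n$, where $n=\min(M,K)$. The contributions are the following:
\begin{itemize}
\item We construct a \emph{phase-blind} space-time code that turns the DL into a channel whose coefficients are the squared amplitudes. Zero-forcing on that channel gives a closed-form SE and a multiplexing gain of at least $(\sqrt n+1)/2$ (Theorems~\ref{th:SE} and~\ref{th:subset}). This is a lower bound on the pre-log factor of the sum capacity.
\item We prove that coherence blocks of polynomial length suffice for a multiplexing gain of $n^{1/2-\epsilon}$ (Theorem~\ref{th:poly}).
\item We prove that every Gaussian scheme has a sum SE of at most $2\sqrt n\log_2(1+P)+O(1)$ at signal-to-noise ratio (SNR) $P$ (Theorem~\ref{th:converse}).
\end{itemize}

Several ingredients have a history. Cancellation by conjugated retransmission goes back to Alamouti \cite{Alamouti1998} and orthogonal designs \cite{Liang2003}, which convey one data stream per output symbol. Conjugation was used for interference alignment with known channels in \cite{CJW2010,Li2011}. Our transmissions are scheduled by the combinatorial arrays of coded caching \cite{MAN2014,Yan2017}, although no node has a cache. The short schedules use error-correcting codes in the spirit of \cite{AMS2012,STD2017}; see also \cite{Wang2026}. The upper bound starts from a determinant inequality of Szeg\H{o} type \cite{Grenander1958}, and its dimension count resembles the method of shifted partial derivatives \cite{Gupta2014}. All steps that we need are proved below.

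\textit{Notation}: Vectors and matrices are in boldface. The superscripts $^*$, $^T$, and $^H$ denote entrywise conjugate, transpose, and conjugate transpose. We write $\|\cdot\|_F$ for the Frobenius norm, $\sigma_{\min}(\cdot)$ for the smallest singular value, $\mathbf e_i$ for the $i$th unit vector, and $\succeq$ for the positive semidefinite order. The set $\{1,\dots,n\}$ is $[n]$. Logarithms have base two.

\section{System Model}

The network has $M$ APs and $K$ UEs, each with one antenna, and $n=\min(M,K)\ge2$. A central processing unit (CPU) holds all messages and generates the signals of all APs. The channels are constant during a coherence block of $\tau_c$ samples, and are independent and identically distributed (i.i.d.) across blocks. Following \cite{Ozdogan2019}, the link between AP~$m$ and UE~$k$ is
\begin{equation}\label{eq:rician}
h_{m,k}=\bar h_{m,k}e^{j\varphi_{m,k}}+g_{m,k},
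\end{equation}
where $g_{m,k}\sim\CN(0,\beta_{m,k})$ and $\varphi_{m,k}\sim\mathcal U[-\pi,\pi]$ are independent across links. If AP~$m$ has the phase offset $\theta_m$ and transmits $x_m$, then UE~$k$ receives
\begin{equation}\label{eq:model}
y_k=\sum_{m=1}^M c_{m,k}x_m+w_k,\qquad c_{m,k}=h_{m,k}^*e^{j\theta_m},
\end{equation}
with white noise $w_k\sim\CN(0,1)$. The average power of each AP in each block is at most $P$.

Let $\Xi$ denote the CPU's knowledge of the channels, and let $a_{m,k}=|c_{m,k}|$. UE~$k$ knows $\Xi$ and its own coefficients $c_{1,k},\dots,c_{M,k}$. We make two assumptions.
\begin{itemize}
\item[A1)] The amplitudes $a_{m,k}$ are determined by $\Xi$. Given $\Xi$, the phases of $c_{1,k},\dots,c_{M,k}$ are i.i.d.\ uniform for each $k$.
\item[A2)] $\E\{|\log a_{m,k}|\}<\infty$ for all $m,k$. With a suitable numbering of the APs and UEs, the $n\times n$ matrix $\mathbf G$ with entries $[\mathbf G]_{k,m}=a_{m,k}^2$ satisfies $\E\{|\log|\det\mathbf G||\}<\infty$.
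\end{itemize}
These assumptions cover both sources of phase uncertainty.

\emph{Unsynchronized APs:} All $\beta_{m,k}$ are positive and the CPU knows every $h_{m,k}$. The offsets $\theta_m$ are unknown, i.i.d.\ uniform, and redrawn in each block. Then A1 is immediate, and A2 is verified in Appendix~\ref{app:SE}.

\emph{LoS with phase shifts:} All $\beta_{m,k}$ are zero, and the CPU knows $\bar h_{m,k}>0$ but not $\varphi_{m,k}$. Then A1 holds, and A2 says that the matrix of LoS gains $\bar h_{m,k}^2$ has full rank.

The upper bound concerns the following class of schemes.

\begin{definition}\label{def:gauss}
A \emph{Gaussian scheme} operates on $B\ge1$ blocks at a time. The $L=B\tau_c$ samples of each AP are a complex matrix times a common vector $\mathbf s$ of i.i.d.\ real $\mathcal N(0,1)$ entries. The matrices and the length of $\mathbf s$ are arbitrary, and the matrices may depend on $P$ and $\Xi$. The entries of $\mathbf s$ are divided into independently coded streams. UE~$k$ decodes a set $\mathcal D_k$ of streams that includes its own data, jointly or successively, and treats the rest as noise. That is, every $\mathcal T\subseteq\mathcal D_k$ has a total SE of at most
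$\frac1L I(\mathbf s_{\mathcal T};\mathbf y_k\,|\,\mathbf s_{\mathcal D_k\setminus\mathcal T})$.
\end{definition}

Here $\mathbf y_k$ collects the $L$ samples of UE~$k$, and every mutual information is conditioned on the channel knowledge of that UE. Since $\mathbf s$ is real, the class includes widely linear space-time precoding. It also includes power control and rate splitting with any number of layers.

Let $\mathbf s_k$ collect the streams that are decoded by UE~$k$ but by none of the UEs $1,\dots,k-1$, and let $\mathbf s_{K+1}$ collect those that nobody decodes. Conditioning on further independent streams cannot reduce a mutual information. The sum SE therefore satisfies
\begin{equation}\label{eq:chain}
\SE\le\frac1L\sum_{k=1}^K I(\mathbf s_k;\mathbf y_k\,|\,\mathbf s_1,\dots,\mathbf s_{k-1}).
\end{equation}
The \emph{multiplexing gain} of a family of schemes with fixed $B$ is $\limsup_{P\to\infty}\SE/\log P$. We write $\DoF(\tau_c)$ for its supremum over all Gaussian schemes.

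\section{Coherent and Non-coherent Downlink Transmission}

If the CPU also knows the phases and the channel matrix has full rank, zero-forcing gives the multiplexing gain $n$. Without phases, the non-coherent mode of \cite{Ozdogan2019} lets each AP send its own data symbols. No choice of powers, precoders, or decoding order gives that mode any spatial multiplexing.

\begin{lemma}\label{lem:nc}
If each entry of $\mathbf s$ is transmitted by only one AP in one block, the multiplexing gain is at most one.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:nc}.
\end{IEEEproof}

The APs must thus encode jointly, even though they cannot control how their signals add up over the air.

\section{Phase-Blind Joint Downlink Transmission}

We use the $n$ APs and $n$ UEs in A2. The aim is to deliver $\sum_m a_{m,k}^2z_m$ to each UE~$k$, where $z_1,\dots,z_n$ are arbitrary symbols. These sums contain no phases, so the CPU can precode for them. A UE can form such a sum if the APs take turns, but that costs $n$ samples and gains nothing. We instead deliver many sums at once and let them share samples.

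\begin{definition}
A \emph{schedule} consists of a set of $F$ \emph{rows}, a subset $\mathcal S_\rho\subseteq[n]$ for each row $\rho$, and a partition of the pairs $(m,\rho)$ with $m\notin\mathcal S_\rho$ into $S$ \emph{groups}. Any two distinct pairs $(m,\rho)$ and $(m',\rho')$ in the same group must satisfy
\begin{equation}\label{eq:pda}
m'\in\mathcal S_\rho\quad\text{and}\quad m\in\mathcal S_{\rho'}.
\end{equation}
The \emph{length} of the schedule is $T=S+\sum_\rho|\mathcal S_\rho|$.
\end{definition}

Condition \eqref{eq:pda} is that of a placement delivery array \cite{Yan2017}. It implies that the pairs in a group have distinct APs and distinct rows. Let $\Gamma(i,\rho)$ be the group that contains $(i,\rho)$. Given symbols $z_{m,\rho}$ for all $m\in[n]$ and all rows $\rho$, the APs use $T$ samples of one block as follows.
\begin{itemize}
\item There is one \emph{direct sample} for each group $\Gamma$. AP~$m$ sends $x_m[\Gamma]=z_{m,\rho}$ if $(m,\rho)\in\Gamma$. If it does not appear in $\Gamma$, then $x_m[\Gamma]=0$.
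\item There is one \emph{conjugate sample} for each $(\rho,m)$ with $m\in\mathcal S_\rho$. AP~$m$ sends $z_{m,\rho}^*$, each AP $i\notin\mathcal S_\rho$ sends $-x_m[\Gamma(i,\rho)]^*$, and the remaining APs are silent.
\end{itemize}
For each row, UE~$k$ computes
\begin{equation}\label{eq:combine}
\hat y_{k,\rho}=\sum_{i\notin\mathcal S_\rho}c_{i,k}^*\,y_k[\Gamma(i,\rho)]+\sum_{m\in\mathcal S_\rho}c_{m,k}\,y_k[\rho,m]^*.
\end{equation}
Table~\ref{tab:example} shows a small example.

\begin{table}[t]
\centering
\caption{The code for $n=3$, rows $\rho\in\{1,2,3\}$, and $\mathcal S_\rho=\{\rho\}$.}
\label{tab:example}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc|ccc}
 & \multicolumn{3}{c|}{Direct samples} & \multicolumn{3}{c}{Conjugate samples}\\ \hline
AP 1 & $z_{1,2}$ & $z_{1,3}$ & $0$ & $z_{1,1}^*$ & $-z_{2,1}^*$ & $-z_{3,1}^*$\\
AP 2 & $z_{2,1}$ & $0$ & $z_{2,3}$ & $-z_{1,2}^*$ & $z_{2,2}^*$ & $-z_{3,2}^*$\\
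AP 3 & $0$ & $z_{3,1}$ & $z_{3,2}$ & $-z_{1,3}^*$ & $-z_{2,3}^*$ & $z_{3,3}^*$
\end{tabular}
\end{table}

\begin{lemma}\label{lem:identity}
For every value of the phases,
\begin{equation}\label{eq:identity}
\hat y_{k,\rho}=\sum_{m=1}^n a_{m,k}^2z_{m,\rho}+\hat w_{k,\rho},
\end{equation}
where $\hat w_{k,\rho}\sim\CN(0,\sum_{m=1}^na_{m,k}^2)$ is independent of the symbols.
\end{lemma}
\begin{IEEEproof}
We drop the index $k$ and first omit the noise. By \eqref{eq:pda}, every AP other than $i$ that is active in $\Gamma(i,\rho)$ belongs to $\mathcal S_\rho$. Hence
\begin{align*}
c_i^*\,y[\Gamma(i,\rho)]&=|c_i|^2z_{i,\rho}+\sum_{m\in\mathcal S_\rho}c_i^*c_m\,x_m[\Gamma(i,\rho)],\\
c_m\,y[\rho,m]^*&=|c_m|^2z_{m,\rho}-\sum_{i\notin\mathcal S_\rho}c_i^*c_m\,x_m[\Gamma(i,\rho)].
\end{align*}
Sum the first line over $i\notin\mathcal S_\rho$ and the second over $m\in\mathcal S_\rho$. The two double sums cancel. The $n$ samples in \eqref{eq:combine} are distinct, which gives the noise distribution.
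\end{IEEEproof}

\subsection{Downlink Spectral Efficiency with Zero-Forcing}

Let $\boldsymbol\varsigma_\rho\sim\CN(\mathbf 0,\mathbf I_n)$ contain one data symbol for each UE, independently across rows. The CPU selects
\begin{equation}\label{eq:zf}
[z_{1,\rho},\dots,z_{n,\rho}]^T=\sqrt P\,\sigma_{\min}(\mathbf G)\,\mathbf G^{-1}\boldsymbol\varsigma_\rho
\end{equation}
and repeats the code $\lfloor\tau_c/T\rfloor$ times per block with new data. This is a Gaussian scheme with $B=1$.

\begin{theorem}\label{th:SE}
For any schedule, each UE $k\in[n]$ achieves
\begin{equation}\label{eq:SE}
\SE_k=\frac F{\tau_c}\left\lfloor\frac{\tau_c}T\right\rfloor\E\left\{\log\left(1+\frac{P\,\sigma_{\min}^2(\mathbf G)}{\sum_{m=1}^na_{m,k}^2}\right)\right\}.
\end{equation}
The multiplexing gain is $nF\lfloor\tau_c/T\rfloor/\tau_c$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:SE}.
\end{IEEEproof}

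\begin{remark}
The UEs need not be given their phases. If each AP sends one pilot per block, UE~$k$ learns $c_{m,k}$ up to an independent $\CN(0,1/P)$ error. Using these estimates in \eqref{eq:combine} adds a disturbance of variance at most $n(1/P+(\sum_ma_{m,k})^2)$, which is bounded as $P\to\infty$. In the multiplexing gain, $\lfloor\tau_c/T\rfloor$ is then replaced by $\lfloor(\tau_c-n)/T\rfloor$.
\end{remark}

\begin{remark}\label{rem:stat}
Suppose that the CPU knows only $\bar h_{m,k}$ and $\beta_{m,k}$ in \eqref{eq:rician}. It can then use $\bar{\mathbf G}=\E\{\mathbf G\}$ in \eqref{eq:zf}, if this matrix is invertible. The gains $a_{m,k}^2$ are independent, with mean $\beta_{m,k}+\bar h_{m,k}^2$ and variance $\beta_{m,k}^2+2\beta_{m,k}\bar h_{m,k}^2$. Treating their fluctuations in \eqref{eq:identity} as uncorrelated noise gives \eqref{eq:SE} with the fraction inside the logarithm replaced by
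\begin{equation*}
\frac{P\,\sigma_{\min}^2(\bar{\mathbf G})}{\sum_{m=1}^n\big(\beta_{m,k}+\bar h_{m,k}^2+P(\beta_{m,k}^2+2\beta_{m,k}\bar h_{m,k}^2)\big)}.
\end{equation*}
This saturates in $P$ when the scattered part is nonzero, so accurate amplitudes are essential for the gains below.
\end{remark}

\subsection{Multiplexing Gain with Long Coherence Blocks}

Fix $\ell\in[n-1]$. Let the rows be the $\ell$-element subsets $\rho$ of $[n]$, and let $\mathcal S_\rho=\rho$. Two pairs $(m,\rho)$ are put in the same group if they have the same union $\rho\cup\{m\}$. This is the array behind \cite{MAN2014}.

\begin{theorem}\label{th:subset}
If $\tau_c$ is a multiple of $T=\binom n{\ell+1}+\ell\binom n\ell$, this schedule achieves the multiplexing gain
\begin{equation}\label{eq:subset}
\frac{n(\ell+1)}{n+\ell^2}.
\end{equation}
For $\ell=\lfloor\sqrt n\rfloor$, this is at least $(\sqrt n+1)/2$.
\end{theorem}
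\begin{IEEEproof}
Distinct pairs with $\rho\cup\{m\}=\rho'\cup\{m'\}$ have $m\ne m'$, so \eqref{eq:pda} holds. We have $F=\binom n\ell$ and $S=\binom n{\ell+1}$, and thus
\begin{equation}\label{eq:cost}
\frac TF=\frac{n-\ell}{\ell+1}+\ell=\frac{n+\ell^2}{\ell+1}.
\end{equation}
Theorem~\ref{th:SE} gives \eqref{eq:subset}. With $x=\sqrt n$,
\begin{equation*}
2n(\ell+1)-(x+1)(n+\ell^2)=(x-\ell)\big((x+1)\ell-x(x-1)\big),
\end{equation*}
which is nonnegative for $x-1\le\ell\le x$.
\end{IEEEproof}

The square root is visible in \eqref{eq:cost}. If $\ell+1$ APs share each direct sample, a row needs about $n/\ell$ direct samples, and $\ell$ conjugate samples to remove the cross terms.

\subsection{Multiplexing Gain with Polynomial Block Length}

The schedule above has length $2^{\Theta(\sqrt n\log n)}$ when $\ell=\lfloor\sqrt n\rfloor$. A much shorter one has nearly the same exponent.

\begin{theorem}\label{th:poly}
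For every $\epsilon\in(0,1/2)$ there are constants $C_\epsilon$ and $n_\epsilon$ such that the multiplexing gain $n^{1/2-\epsilon}$ is achievable whenever $n\ge n_\epsilon$ and $\tau_c\ge n^{C_\epsilon}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:poly}.
\end{IEEEproof}

\section{Upper Bound on the Downlink Spectral Efficiency}

The balance in \eqref{eq:cost} might appear to be specific to our code. The next result shows that no Gaussian scheme avoids it.

\begin{theorem}\label{th:converse}
Every Gaussian scheme satisfies
\begin{equation}\label{eq:converse}
\SE\le2\sqrt n\,\log(1+P)+C_0,
\end{equation}
where $C_0$ depends only on $M$, $K$, $B$, and the distribution of the amplitudes. In particular, it does not depend on $P$, $\tau_c$, the precoders, or the number of streams.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:converse}.
\end{IEEEproof}

The proof constructs one virtual receiver that is as capable as every UE, up to a constant, and has fewer than $2\sqrt n$ dimensions per sample. We place independent copies of the scheme on the integer vectors of a fixed $\ell_1$-norm, and regard them as Fourier coefficients with respect to the phases. The channel moves each coefficient one step outward or inward. After a rescaling, the outward part is the same for all UEs, while the inward part has at most $n$ independent versions. If the shells grow by a factor $x$ per step, the virtual receiver needs about $x+n/x$ dimensions.

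\begin{remark}
The proof bounds the right side of \eqref{eq:chain}, so it also covers Marton coding \cite{ElGamalKim} when the auxiliary variables $U_1,\dots,U_K$ and the inputs are jointly Gaussian. Indeed,
$I(U_k;\mathbf y_k)-I(U_k;U^{k-1})\le I(U_k;\mathbf y_k|U^{k-1})$,
and $\mathbf s_k$ can be taken as the whitened innovation of $U_k$.
\end{remark}

Theorems~\ref{th:SE}, \ref{th:subset}, and~\ref{th:converse} together give the main result.

\begin{corollary}[Square-root law]
Under A1 and A2, for all $M,K\ge2$,
\begin{equation*}
\frac{\sqrt n+1}2\le\liminf_{\tau_c\to\infty}\DoF(\tau_c)\le\sup_{\tau_c}\DoF(\tau_c)\le2\sqrt n.
\end{equation*}
\end{corollary}

Hence, with Gaussian signaling, a multiplexing gain of $D$ requires at least $D^2/4$ unsynchronized APs and as many UEs. In long blocks, $4D^2$ of each are enough. With known phases, $D$ of each suffice.

\section{Numerical Results}

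Table~\ref{tab:numbers} evaluates the closed-form expressions of Theorems~\ref{th:subset} and~\ref{th:converse}; no simulation is involved. In every line, coherent transmission has multiplexing gain $n$ and non-coherent transmission has one. The codes with $n\le9$ fit in the 200-sample block used in \cite{Ozdogan2019}, and the code for $n=8$ doubles the multiplexing gain of non-coherent transmission with 112 samples.

Larger gains need much longer blocks, and the exponent $C_\epsilon$ from our proof of Theorem~\ref{th:poly} is large. The SNR at which \eqref{eq:SE} overtakes the non-coherent mode also depends on the conditioning of $\mathbf G$. We therefore regard the results as limits on what is possible rather than as a finished design.

\begin{table}[t]
\centering
\caption{Multiplexing gain without phase knowledge.}
\label{tab:numbers}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|r|r|c|c}
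$n$ & $\ell$ & Length $T$ & Achieved & $\min(n,2\sqrt n)$\\ \hline
3 & 1 & 6 & 1.50 & 3.00\\
5 & 1 & 15 & 1.67 & 4.47\\
8 & 2 & 112 & 2.00 & 5.66\\
9 & 2 & 156 & 2.08 & 6.00\\
15 & 3 & 2\,730 & 2.50 & 7.75\\
24 & 4 & 85\,008 & 3.00 & 9.80\\
40 & 5 & 7\,128\,420 & 3.69 & 12.65
\end{tabular}
\end{table}

\section{Conclusion}

A cell-free network can spatially multiplex an unbounded number of streams without knowing any phase. The gap between coherent and non-coherent transmission therefore has two parts. The drop from order $\sqrt n$ to one is caused by sending independent data from the APs, and joint space-time encoding removes it. The drop from $n$ to order $\sqrt n$ is caused by the missing phases, and no Gaussian scheme removes it.

We have not proved the upper bound for arbitrary codes, such as lattice codes, so the square-root law for the sum capacity is established only as a lower bound. The constant between $1/2$ and $2$ is also open. Finally, Lemma~\ref{lem:identity} holds for arbitrary phases and so applies to multi-antenna APs, but Theorem~\ref{th:converse} does not cover antennas that are synchronized within an AP or a cluster.

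\appendices

\section{Proof of the DL SE with Phase-Blind Transmission}\label{app:SE}

Each row of $\mathbf G^{-1}$ has norm at most $1/\sigma_{\min}(\mathbf G)$, so \eqref{eq:zf} gives $\E\{|z_{m,\rho}|^2\,|\,\Xi\}\le P$. In every sample, an AP sends at most one such symbol, possibly conjugated and negated. The power constraint is thus met. By Lemma~\ref{lem:identity},
\begin{equation*}
\hat y_{k,\rho}=\sqrt P\,\sigma_{\min}(\mathbf G)\,[\boldsymbol\varsigma_\rho]_k+\hat w_{k,\rho}.
\end{equation*}
The noise terms of different rows may be correlated. Since the data symbols are independent, the mutual information of all rows is at least the sum over the rows. Coding across blocks gives \eqref{eq:SE}.

We have $|\det\mathbf G|/\|\mathbf G\|_F^{n-1}\le\sigma_{\min}(\mathbf G)\le\|\mathbf G\|_F$. By A2, the logarithms of $\sigma_{\min}(\mathbf G)$ and $\sum_ma_{m,k}^2$ are integrable. The expectation in \eqref{eq:SE} is therefore $\log P+O(1)$, which proves Theorem~\ref{th:SE}.

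It remains to verify A2 when all $\beta_{m,k}>0$. The gains $a_{m,k}^2$ are then independent and have bounded densities and finite means. For such a variable $X$, the quantity $\E\{\log|X+b|\}$ is bounded below uniformly in $b\in\mathbb R$. Let $\mathbf G_i$ be the leading $i\times i$ submatrix of $\mathbf G$. Then $\det\mathbf G_i=a_{i,i}^2\det\mathbf G_{i-1}+b'$, where $b'$ does not involve $a_{i,i}$. Induction on $i$ gives $\E\{\log|\det\mathbf G|\}>-\infty$. The positive parts of the logarithms are integrable because the means are finite.

\section{Proof of the Polynomial Block Length}\label{app:poly}

Let $\eta=\epsilon/2$. Fix an integer $b$ with $\log b\ge2/\epsilon$, and a multiple $q$ of $b$ with $q^\eta\ge2b^2$. These numbers depend only on $\epsilon$. Let $\nu$ be the smallest integer with $b^\nu\ge\sqrt n$. Then
\begin{equation}\label{eq:nu}
b^\nu<b\sqrt n,\qquad2^\nu\le2n^{\epsilon/4}.
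\end{equation}

At most $2^\nu q^{(1-\eta)\nu}$ words in $[q]^\nu$ agree with a given word in more than $\eta\nu$ positions. A greedy selection thus finds at least $(q^\eta/2)^\nu\ge b^{2\nu}\ge n$ words such that any two agree in at most $\eta\nu$ positions. We identify each AP $m$ with one of these words $(m_1,\dots,m_\nu)$.

Let the rows be all tuples $\rho=(\rho_1,\dots,\rho_\nu)$ of subsets of $[q]$ of size $p=q/b$, so that $F=\binom qp^\nu$. Define
\begin{equation*}
\mathcal S_\rho=\{m:\ m_i\notin\rho_i\text{ for at most }\eta\nu\text{ positions }i\}.
\end{equation*}
Pairs $(m,\rho)$ with $m\notin\mathcal S_\rho$ are grouped by the label $(\rho_1\cup\{m_1\},\dots,\rho_\nu\cup\{m_\nu\})$.

The label and $m$ determine $\rho$, since $m_i$ is to be removed from exactly those components that have size $p+1$. Distinct pairs $(m,\rho)$ and $(m',\rho')$ with the same label therefore have $m\ne m'$. In each position, $m_i'\in\rho_i\cup\{m_i\}$. Hence $m_i'\notin\rho_i$ is possible only where the two words agree, which shows $m'\in\mathcal S_\rho$. By symmetry, \eqref{eq:pda} holds.

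Every component of a label has size $p$ or $p+1$, so
\begin{equation*}
\frac SF\le\left(1+\frac{q-p}{p+1}\right)^\nu\le b^\nu<b\sqrt n.
\end{equation*}
For fixed $m$ and a uniformly random row, the events $m_i\in\rho_i$ are independent with probability $1/b$. The union bound and \eqref{eq:nu} give
\begin{equation*}
\frac1F\sum_\rho|\mathcal S_\rho|\le n\,2^\nu b^{-(1-\eta)\nu}\le2n^{1/2+\epsilon/2}.
\end{equation*}
Thus $T/F\le\frac12n^{1/2+\epsilon}$ for all large $n$. Moreover, $T\le nF\le n2^{q\nu}\le n(2n^{\epsilon/4})^q\le n^{C_\epsilon}$ for a suitable $C_\epsilon$. If $\tau_c\ge T$, then $\lfloor\tau_c/T\rfloor\ge\tau_c/(2T)$, and Theorem~\ref{th:SE} gives a multiplexing gain of at least $nF/(2T)\ge n^{1/2-\epsilon}$.

\section{Proof of the Upper Bound on the DL SE}\label{app:converse}

\subsection{Mutual Information as a Determinant}

We condition on $\Xi$ for all $B$ blocks and average over it at the end. Index the $Q=MB$ pairs of an AP and a block by $i$. Let $\mathbf A_i$ be the precoding matrix of pair $i$. It has $L$ rows, which are zero outside its block, and $\sum_i\|\mathbf A_i\|_F^2\le MLP$. Let $a_{i,k}$ be the corresponding amplitudes and $\Lambda=\max_{i,k}|\log a_{i,k}|$. By A1,
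\begin{equation*}
\mathbf y_k=\sum_{i=1}^Qa_{i,k}e^{j\psi_i}\mathbf A_i\mathbf s+\mathbf w_k,
\end{equation*}
where $\bpsi=(\psi_1,\dots,\psi_Q)$ is uniform on $[-\pi,\pi]^Q$. Each term in \eqref{eq:chain} involves one UE, so the same $\bpsi$ can be used for all $k$. Define
\begin{equation*}
\mathbf P_k(\bpsi)=\begin{bmatrix}\sum_ia_{i,k}e^{j\psi_i}\mathbf A_i\\[2pt]\sum_ia_{i,k}e^{-j\psi_i}\mathbf A_i^*\end{bmatrix},\qquad\bPsi_k=\mathbf I+\mathbf P_k^H\mathbf P_k.
\end{equation*}

Let $\mathcal J_k$ be the set of entries of $\mathbf s$ that belong to $\mathbf s_k,\dots,\mathbf s_{K+1}$. For a positive definite matrix $\bPsi$ indexed by the entries of $\mathbf s$, let $\bPsi[\mathcal J]$ denote a principal submatrix and set
\begin{equation*}
\Delta_k(\bPsi)=\log\det\bPsi[\mathcal J_k]-\log\det\bPsi[\mathcal J_{k+1}].
\end{equation*}
We use the same notation for matrices indexed by several copies of $\mathbf s$, in which case $\mathcal J$ is selected in every copy. We have $\Delta_k(\bPsi)=\log\det\bSigma$, where the Schur complement $\bSigma$ is characterized by
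\begin{equation}\label{eq:schur}
\mathbf x^H\bSigma\mathbf x=\min_{\mathbf x'}\begin{bmatrix}\mathbf x\\\mathbf x'\end{bmatrix}^H\bPsi[\mathcal J_k]\begin{bmatrix}\mathbf x\\\mathbf x'\end{bmatrix}
\end{equation}
and $\mathbf x'$ is indexed by $\mathcal J_{k+1}$. In particular, $\Delta_k$ is monotone in the order $\succeq$.

The matrix $\mathbf P_k^H\mathbf P_k$ is twice the real part of the Gram matrix of the upper half of $\mathbf P_k$. The noise has variance $1/2$ per real dimension. The formula for real Gaussian channels and the chain rule therefore give
\begin{equation}\label{eq:MI}
I(\mathbf s_k;\mathbf y_k\,|\,\mathbf s_1,\dots,\mathbf s_{k-1})=\tfrac12\,\E\{\Delta_k(\bPsi_k(\bpsi))\}.
\end{equation}

\subsection{Replacing the Random Phases by Copies}

Let $\Omega\subset\mathbb Z^Q$ be finite. To a collection $\mathbf t=(\mathbf t_{\mathbf u})_{\mathbf u\in\Omega}$ of complex vectors, we associate the trigonometric polynomial $\mathbf t(\bpsi)=\sum_{\mathbf u\in\Omega}\mathbf t_{\mathbf u}e^{j\mathbf u^T\bpsi}$. For a continuous positive definite matrix function $\bPsi(\bpsi)$, define the block Toeplitz matrix $\mathsf T(\bPsi)$ by
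\begin{equation*}
\mathbf t^H\mathsf T(\bPsi)\mathbf t=\E\{\mathbf t(\bpsi)^H\bPsi(\bpsi)\mathbf t(\bpsi)\}.
\end{equation*}

\begin{lemma}\label{lem:toeplitz}
$|\Omega|\,\E\{\Delta_k(\bPsi(\bpsi))\}\le\Delta_k(\mathsf T(\bPsi))$.
\end{lemma}
\begin{IEEEproof}
Let $\bSigma(\bpsi)$ be the Schur complement of $\bPsi(\bpsi)$ in \eqref{eq:schur}. The corresponding minimum for $\mathsf T(\bPsi)$ is taken over trigonometric polynomials $\mathbf x'(\bpsi)$, so it is at least the mean of the pointwise minimum. Hence $\Delta_k(\mathsf T(\bPsi))\ge\log\det\mathsf T(\bSigma)$.

Let $\{\mathbf x_\alpha\}$ be an orthonormal eigenbasis of $\mathsf T(\bSigma)$, with eigenvalues $\lambda_\alpha$. By Parseval's identity, $\E\{\|\mathbf x_\alpha(\bpsi)\|^2\}=1$. Jensen's inequality, applied jointly to $\bpsi$ and the spectral decomposition of $\bSigma(\bpsi)$, gives
\begin{equation*}
\log\lambda_\alpha\ge\E\{\mathbf x_\alpha(\bpsi)^H(\log\bSigma(\bpsi))\,\mathbf x_\alpha(\bpsi)\}.
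\end{equation*}
Since the basis is orthonormal, $\sum_\alpha\mathbf x_\alpha(\bpsi)\mathbf x_\alpha(\bpsi)^H=|\Omega|\,\mathbf I$ for every $\bpsi$. Summing over $\alpha$ yields $\log\det\mathsf T(\bSigma)\ge|\Omega|\,\E\{\log\det\bSigma(\bpsi)\}$.
\end{IEEEproof}

We apply the lemma to a shell
\begin{equation*}
\Omega_r=\{\mathbf u\in\mathbb Z^Q:\ |u_1|+\dots+|u_Q|=r\},\qquad N_r=|\Omega_r|,
\end{equation*}
with $N_{-1}=0$. To choose $r$, note that $Z=\sum_{r\ge0}N_rn^{-r/2}=\big(\frac{\sqrt n+1}{\sqrt n-1}\big)^Q$ is finite and
\begin{equation*}
\sum_{r\ge0}(N_{r+1}+nN_{r-1})n^{-r/2}=\sqrt n\,(Z-1)+\sqrt n\,Z<2\sqrt n\,Z.
\end{equation*}
There is thus an $r\ge0$, depending only on $Q$ and $n$, such that
\begin{equation}\label{eq:shell}
N_{r+1}+nN_{r-1}<2\sqrt n\,N_r.
\end{equation}
We fix this $r$ and take $\Omega=\Omega_r$.

By Parseval's identity, $\mathsf T(\bPsi_k)=\mathbf I+\mathbf M_k^H\mathbf M_k$, where $\mathbf M_k$ maps $\mathbf t$ to the Fourier coefficients of $\mathbf P_k(\bpsi)\mathbf t(\bpsi)$. With $\mathbf t_{\mathbf u}=\mathbf 0$ for $\mathbf u\notin\Omega_r$, the coefficient at $\mathbf v\in\mathbb Z^Q$ is
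\begin{equation}\label{eq:coef}
(\mathbf M_k\mathbf t)_{\mathbf v}=\begin{bmatrix}\sum_ia_{i,k}\mathbf A_i\mathbf t_{\mathbf v-\mathbf e_i}\\[2pt]\sum_ia_{i,k}\mathbf A_i^*\mathbf t_{\mathbf v+\mathbf e_i}\end{bmatrix}.
\end{equation}
It vanishes unless $\mathbf v\in\Omega_{r+1}\cup\Omega_{r-1}$, and we keep only these rows. Thus $\mathbf M_k$ has $2L(N_{r+1}+N_{r-1})$ rows.

\subsection{Removing the Amplitudes from the Outer Shell}

Let $\gamma_k(\mathbf u)=\prod_ia_{i,k}^{|u_i|}$. Consider $\mathbf u=\mathbf v\pm\mathbf e_i\in\Omega_r$. Then $|u_i|=|v_i|-1$ if $\mathbf v\in\Omega_{r+1}$, and $|u_i|=|v_i|+1$ if $\mathbf v\in\Omega_{r-1}$. Consequently,
\begin{equation}\label{eq:gauge}
a_{i,k}\gamma_k(\mathbf u)=\begin{cases}\gamma_k(\mathbf v),&\mathbf v\in\Omega_{r+1},\\ a_{i,k}^2\,\gamma_k(\mathbf v),&\mathbf v\in\Omega_{r-1}.\end{cases}
\end{equation}
Let $\mathbf U$ consist of the rows of \eqref{eq:coef} with $\mathbf v\in\Omega_{r+1}$, after replacing each $a_{i,k}$ by $1$. This matrix does not depend on $k$. Let $\mathbf V_k$ consist of the rows with $\mathbf v\in\Omega_{r-1}$, after replacing each $a_{i,k}$ by $a_{i,k}^2$. By \eqref{eq:gauge},
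\begin{equation*}
\mathbf M_k=\mathbf D_k'\mathbf O_k\mathbf D_k^{-1},\qquad\mathbf O_k=\begin{bmatrix}\mathbf U\\\mathbf V_k\end{bmatrix},
\end{equation*}
where $\mathbf D_k$ and $\mathbf D_k'$ are diagonal with entries $\gamma_k(\mathbf u)$ and $\gamma_k(\mathbf v)$, respectively.

We have $|\log\gamma_k|\le r\Lambda$ on $\Omega_r$ and $|\log\gamma_k|\le(r+1)\Lambda$ on $\Omega_{r\pm1}$. For any set of columns, the ordered singular values of $\mathbf M_k$ and $\mathbf O_k$ therefore agree within a factor $2^{(2r+1)\Lambda}$. Each term $\log(1+\sigma^2)$ changes by at most $2(2r+1)\Lambda$, and the number of nonzero terms is at most the number of rows. Applying this to $\mathcal J_k$ and $\mathcal J_{k+1}$ gives
\begin{equation}\label{eq:rescale}
\Delta_k(\mathsf T(\bPsi_k))\le\Delta_k(\mathbf I+\mathbf O_k^H\mathbf O_k)+C_1L\Lambda
\end{equation}
with $C_1=8(2r+1)(N_{r+1}+N_{r-1})$.

\subsection{One Virtual Receiver for All UEs}

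Stack $\mathbf U,\mathbf V_1,\dots,\mathbf V_K$ into one matrix $\mathbf O$. Then $\mathbf O^H\mathbf O\succeq\mathbf O_k^H\mathbf O_k$ for all $k$. By monotonicity of $\Delta_k$ and telescoping,
\begin{align}
\sum_{k=1}^K\Delta_k(\mathbf I+\mathbf O_k^H\mathbf O_k)&\le\sum_{k=1}^K\Delta_k(\mathbf I+\mathbf O^H\mathbf O)\nonumber\\
&\le\log\det(\mathbf I+\mathbf O^H\mathbf O).\label{eq:telescope}
\end{align}

Next we bound the rank of $\mathbf O$. The matrix $\mathbf U$ has $2LN_{r+1}$ rows. Fix $\mathbf v\in\Omega_{r-1}$, one of the two halves in \eqref{eq:coef}, and one of the $L$ samples. Only $M$ of the matrices $\mathbf A_i$ can be nonzero in that sample. The corresponding $K$ rows of $\mathbf V_1,\dots,\mathbf V_K$ are thus linear combinations of $M$ fixed vectors, and span at most $n$ dimensions. With \eqref{eq:shell},
\begin{equation*}
\operatorname{rank}\mathbf O\le R=2L(N_{r+1}+nN_{r-1})<4\sqrt n\,LN_r.
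\end{equation*}

Each pair $(\mathbf u,i)$ contributes one block to each half of \eqref{eq:coef}, either in $\mathbf U$ or in every $\mathbf V_k$. Hence $\|\mathbf O\|_F^2\le2N_r(1+K2^{4\Lambda})MLP$. Concavity of the logarithm and $R\ge2L$ give
\begin{align}
\log\det(\mathbf I+\mathbf O^H\mathbf O)&\le R\log\big(1+\|\mathbf O\|_F^2/R\big)\nonumber\\
&\le4\sqrt n\,LN_r\big(\log(1+P)+C_2+4\Lambda\big),\label{eq:logdet}
\end{align}
where $C_2=\log(N_rM(K+1))$.

Combining \eqref{eq:MI}, Lemma~\ref{lem:toeplitz}, \eqref{eq:rescale}, \eqref{eq:telescope}, and \eqref{eq:logdet}, we obtain
\begin{align*}
&\frac1L\sum_{k=1}^KI(\mathbf s_k;\mathbf y_k\,|\,\mathbf s_1,\dots,\mathbf s_{k-1})\\
&\qquad\le2\sqrt n\big(\log(1+P)+C_2+4\Lambda\big)+\frac{KC_1\Lambda}{2N_r}.
\end{align*}
The numbers $C_1$, $C_2$, and $N_r$ depend only on $M$, $K$, and $B$, and $\E\{\Lambda\}<\infty$ by A2. Averaging over $\Xi$ and using \eqref{eq:chain} proves \eqref{eq:converse}.

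\section{Proof of the Bound for Non-coherent Transmission}\label{app:nc}

We use the notation of Appendix~\ref{app:converse}. Let $\mathbf P_0(\bpsi)$ be $\mathbf P_k(\bpsi)$ with all amplitudes set to one. By assumption, each column is nonzero in at most one $\mathbf A_i$. Hence $\mathbf P_k$ is obtained from $\mathbf P_0$ by scaling each column with a factor in $[2^{-\Lambda},2^\Lambda]$. These matrices have $2L$ rows, so the argument leading to \eqref{eq:rescale} gives
\begin{equation*}
\Delta_k(\bPsi_k)\le\Delta_k(\mathbf I+\mathbf P_0^H\mathbf P_0)+8L\Lambda.
\end{equation*}
The first terms on the right telescope. Since $\|\mathbf P_0\|_F^2\le2MLP$, their sum is at most $2L\log(1+MP)$. By \eqref{eq:chain} and \eqref{eq:MI},
$\SE\le\log(1+MP)+4K\,\E\{\Lambda\}$, which proves Lemma~\ref{lem:nc}.

\end{document}
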